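\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\str}{\operatorname{str}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Addendum}[Theorem]{Addendum}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem*{Notation}{Notation}

\title{A symplectic Chevalley--Warning theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

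\begin{abstract}
We show that a smooth complete intersection of dimension at least two has the fixed point property for symplectomorphisms if and only if it is Fano. On a hypersurface of degree $d$ in $\bP^{n+1}$, the least number of fixed points of a symplectomorphism is exactly $\max\{n+2-d,0\}$. The symplectomorphisms may be degenerate and may lie in any mapping class.
\end{abstract}

\maketitle
\begin{footnotesize}
\tableofcontents
\end{footnotesize}

\section{Introduction}

\subsection{Two analogies}
How many fixed points must an arbitrary symplectomorphism of a projective manifold have? The question lies between two classical groups of results.

\begin{itemize}
\item The Arnold conjecture and its relatives give lower bounds for Hamiltonian diffeomorphisms. Even a projective hypersurface typically has infinitely many other symplectic mapping classes \cite{Seidel,Tonkonog}, and there is no general description of them. For such a class the Lefschetz number may vanish. When it does not, it guarantees only one fixed point.

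\item Consider forms of degrees $d_1,\ldots,d_c$ in $m$ variables over $\bF_q$, and put $r=m-\sum d_i$. If $r>0$, the theorems of Chevalley and Warning \cite{Chevalley,Warning} say that Frobenius fixes at least $1+q+\cdots+q^{r-1}$ points of the projective variety which they define. If $r\leq 0$ it may fix none. Over $\bC$ the inequality $r>0$ is the Fano condition, and the Atiyah--Bott formula \cite{AB} gives a fixed point for every holomorphic automorphism of a Fano manifold.
\end{itemize}

We prove that the same threshold governs symplectomorphisms, and that Warning's bound holds with $q=1$.

\subsection{The theorem}
Let $X\subset\bP^{n+c}$ be a smooth complete intersection of multidegree $(d_1,\ldots,d_c)$ and complex dimension $n\geq2$, with the Fubini--Study form. Up to symplectomorphism it depends only on $n$ and the degrees. Set
\[
r\ =\ n+c+1-\sum_i d_i .
\]

\begin{Theorem}\label{Thm:Main}
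\leavevmode
\begin{enumerate}
\item If $r>0$, every symplectomorphism of $X$ has at least $r$ distinct fixed points.
\item If $r\leq0$, there is a symplectomorphism of $X$ with no fixed point.
\end{enumerate}
\end{Theorem}

For hypersurfaces the bound is always attained.

\begin{Addendum}\label{Add:Sharp}
Let $X\subset\bP^{n+1}$ be a smooth hypersurface of degree $d\geq1$, with $n\geq2$. Then
\[
\min_{\phi\in\operatorname{Symp}(X)}\#\Fix(\phi)\ =\ \max\{n+2-d,\,0\}.
\]
\end{Addendum}

\subsection{Quantum Lefschetz numbers}
The lower bound comes from a refinement of the Lefschetz fixed point theorem. Let $(X,\omega)$ be closed, simply connected and monotone, so that $c_1=c_1(X)$ is a positive multiple of $[\omega]$. Let $N$ be its minimal Chern number. For a Fano manifold with an anticanonical K\"ahler form, $N$ is the Fano index.

The quantum cohomology of $X$ is the direct sum of the generalised eigenspaces $QH(X;\lambda)$ of quantum product by $c_1$. A symplectomorphism $\phi$ preserves each of these, and we define
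\[
L_\lambda(\phi)\ =\ \str\big(\phi^*\,\big|\,QH(X;\lambda)\big),
\]
where $\str$ is the supertrace. The sum of the $L_\lambda(\phi)$ is the usual Lefschetz number. Each term separately forces fixed points, whatever cancellation occurs in the sum.

\begin{Theorem}\label{Thm:Lefschetz}
If $L_\lambda(\phi)\neq0$ for some $\lambda\neq0$, then $\phi$ has at least $N$ distinct fixed points.
\end{Theorem}

If $QH(X;\lambda)$ has rank one, then $L_\lambda(\phi)=1$ for every $\phi$. One can then apply the theorem without knowing anything about the symplectic mapping class group.

\begin{Corollary}\label{Cor:Examples}
Let $X$ be one of the following Fano manifolds, with its monotone symplectic form:
\begin{enumerate}
\item a Fano complete intersection in projective space, a flag variety $G/P$, a del Pezzo surface, or a Fano threefold of Picard rank one;
\item a product of manifolds from the preceding list;
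\item the moduli space $M_g$ of stable bundles of rank two and fixed odd determinant on a curve of genus $g\geq2$.
\end{enumerate}
Then every symplectomorphism of $X$ has at least as many fixed points as the Fano index of $X$.
\end{Corollary}

By compactness, every uniform limit of symplectomorphisms of such a manifold also has a fixed point.

\subsection{Earlier results}
For Hamiltonian diffeomorphisms of $\bP^n$ the bound $n+1$ is Fortune's theorem \cite{Fortune}, see also Floer \cite{Floer}. For Hamiltonian diffeomorphisms of the other manifolds above, the bound $N$ follows from Schwarz's quantum cup-length estimate \cite{Schwarz}.

Outside the identity component, the closest result is due to Smith \cite[Theorem 1.6]{Smith}. He proved that a symplectomorphism of $M_g$ has a fixed point if its mapping class is induced by a diffeomorphism of the curve. His proof factorises the class into fibred Dehn twists and follows a rank one eigenspace of Floer cohomology through the associated exact triangles. We take from that argument the principle that a rank one eigenspace should force a fixed point. Our proof needs no factorisation, and on $M_g$ it gives two fixed points for every symplectomorphism. Field summands of quantum cohomology also underlie the work of Entov and Polterovich \cite{EP} on the Hamiltonian group.

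In place of the exact triangle we count holomorphic tori. Ionel and Parker \cite{IP} related such counts in symplectic mapping tori to ordinary Lefschetz numbers. Evaluating one count by cutting the torus in two different ways is the idea behind the elliptic relation, proposed by Seidel and proved by Tonkonog \cite{Tonkonog}. We use tori with many marked points, which separate the eigenvalues and also detect distinct fixed points.

\subsection{General Fano manifolds}
Corollary \ref{Cor:Examples} suggests the following statement, which we do not prove.

\begin{Conjecture}
Every symplectomorphism of a Fano manifold of index $N$, with its monotone form, has at least $N$ fixed points.
\end{Conjecture}

Theorem \ref{Thm:Lefschetz} establishes it whenever quantum product by $c_1$ has a simple non-zero eigenvalue.

\subsection{Outline of proof}
There are three ingredients.
\begin{enumerate}
\item \emph{Short tori.} We count holomorphic sections, meeting $k$ divisors, of the flat $X$-bundle over a rectangular torus with monodromies $\mathrm{id}$ and $\phi$. Shrinking the side with trivial monodromy shows that the count is $\pm\sum_\lambda\lambda^kL_\lambda(\phi)$.
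\item \emph{Long tori.} When the same side is stretched, a section breaks into a cycle of pieces joining fixed points. Each divisor forces a strict increase of action, whilst monotonicity fixes the total increase. This produces $N$ distinct action values.
\item \emph{Monodromy.} The examples without fixed points come from degenerations to singular varieties on which a diagonal matrix has no fixed point.
\end{enumerate}

\begin{Remark}
The proof does not use Floer cohomology, and $\phi$ is never perturbed. The analytic input is the classical transversality, compactness and gluing theory for closed curves in monotone manifolds \cite{RT,MS}.
\end{Remark}

\begin{small}
\noindent\emph{Organisation of the paper.} Section \ref{Sec:Fano} deduces the lower bounds from Theorem \ref{Thm:Lefschetz}. Section \ref{Sec:Examples} constructs the maps with few fixed points. Theorem \ref{Thm:Lefschetz} is proved in Section \ref{Sec:Tori}.
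\end{small}

\section{Fano manifolds}\label{Sec:Fano}

\begin{Notation}
In Sections \ref{Sec:Fano} and \ref{Sec:Tori}, $(X,\omega)$ is a closed simply connected symplectic manifold of real dimension $2n>0$, scaled so that $[\omega]=c_1$. Thus $\omega(H_2(X;\bZ))=N\bZ$. We write $QH(X)$ for $H^*(X;\bC)$ with the small quantum product $\ast$, all Novikov parameters being set to $1$. It is $\bZ_2$-graded and supercommutative, and $\int_Xa\ast b=\int_Xa\cup b$.
\end{Notation}

\subsection{Eigenvalue splitting}
The class $c_1$ is central in $QH(X)$, so
\[
QH(X)\ =\ \bigoplus_\lambda QH(X;\lambda)
\]
is a decomposition into algebras. The summands are orthogonal for the Poincar\'e pairing, which is therefore non-degenerate on the even part and on the odd part of each. The unit $e_\lambda$ of $QH(X;\lambda)$ is a polynomial in $c_1$ for the quantum product.

If $\phi$ is a symplectomorphism, then $\phi^*$ is an automorphism of $QH(X)$ which fixes $c_1$ and preserves the pairing. It therefore preserves each summand and fixes each $e_\lambda$. An isometry of a non-degenerate form has the same trace as its inverse, so
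\begin{equation}\label{Eqn:Inverse}
L_\lambda(\phi^{-1})=L_\lambda(\phi).
\end{equation}
For $k\geq1$ put
\[
T_k(\phi)\ =\ \str\big(a\mapsto\phi^*(c_1^{\ast k}\ast a)\big).
\]

\begin{Lemma}\label{Lem:Powers}
We have $T_k(\phi)=\sum_\lambda\lambda^kL_\lambda(\phi)$. If $L_\lambda(\phi)\neq0$ for some $\lambda\neq0$, then $T_k(\phi)\neq0$ for some $k\geq1$.
\end{Lemma}

\begin{proof}
On $QH(X;\lambda)$, product with $c_1^{\ast k}$ is $\lambda^k$ plus an even nilpotent operator commuting with $\phi^*$. The composite of that operator with $\phi^*$ is nilpotent, so has supertrace zero. This proves the formula. The second statement follows from the non-vanishing of the Vandermonde determinant of the non-zero eigenvalues.
\end{proof}

The next observation goes back to Hertling, Manin and Teleman \cite{HMT}.

\begin{Lemma}\label{Lem:Simple}
If the even part of $QH(X;\lambda)$ has rank one, then $QH(X;\lambda)=\bC e_\lambda$. In that case $L_\lambda(\phi)=1$ for every symplectomorphism $\phi$.
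\end{Lemma}

\begin{proof}
Suppose $a\in QH(X;\lambda)$ is odd and non-zero. Choose an odd $b$ in the same summand with $\int_Xa\ast b\neq0$. Then $a\ast b=\kappa e_\lambda$ with $\kappa\neq0$, so $\kappa a=a\ast a\ast b=0$. This is a contradiction. The last statement holds because $\phi^*e_\lambda=e_\lambda$.
\end{proof}

\subsection{Simple eigenvalues}
We quote two results on the spectrum. The first is part of Property $\mathcal{O}$, introduced by Galkin, Golyshev and Iritani \cite{GGI}.

\begin{Theorem}\label{Thm:O}
Let $X$ be a Fano complete intersection in projective space \cite{Ke} (see also \cite{SS}), a flag variety \cite{CL}, a del Pezzo surface \cite{HKLY}, or a Fano threefold of Picard rank one \cite{GZ}. Then the spectral radius $\rho$ of $c_1\ast$ on $H^{ev}(X;\bC)$ is an eigenvalue of algebraic multiplicity one.
\end{Theorem}

Here $\rho>0$, because $H^{ev}(X;\bC)$ has rank at least two.

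\begin{Theorem}[Mu\~noz]\label{Thm:Munoz}
For $g\geq2$, quantum product by the positive generator $c_1/2$ of $H^2(M_g;\bZ)$ has an eigenvalue of modulus $4(g-1)$ whose generalised eigenspace has rank one.
\end{Theorem}

This follows from \cite{Munoz}, and is stated in \cite[Section 2.5]{Smith}.

\begin{proof}[Proof of Corollary \ref{Cor:Examples} and Theorem \ref{Thm:Main}(1)]
Fano manifolds are simply connected. In cases (1) and (3) of the Corollary, the two results above and Lemma \ref{Lem:Simple} give a non-zero $\lambda$ with $L_\lambda(\phi)=1$ for all $\phi$. Theorem \ref{Thm:Lefschetz} then applies.

For a product, the quantum K\"unneth formula \cite[Section 11.1]{MS} shows that the eigenvalues are the sums $\sum\lambda_j$ of eigenvalues of the factors. Every $\lambda_j$ occurs on even cohomology, since $e_{\lambda_j}$ is even, so $|\lambda_j|\leq\rho_j$. Hence $\sum\lambda_j=\sum\rho_j$ only if $\lambda_j=\rho_j$ for all $j$. The eigenvalue $\sum\rho_j$ is therefore simple and non-zero, which gives case (2).

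Finally, the first Chern class of a complete intersection is $r$ times the hyperplane class. So $N\geq r$ when $r>0$.
\end{proof}

\begin{Example}
Let $X$ be a complete intersection with $n\geq3$ and $r\geq2$, and let $h$ be the hyperplane class. Then
\[
h^{\ast(n+1)}\ =\ \Big(\prod_id_i^{d_i}\Big)\,h^{\ast(n+1-r)},
\]
and $h\ast$ annihilates primitive middle cohomology \cite{Beauville,Givental}. There are $r$ non-zero eigenvalues, each contributing $1$ to the Lefschetz number of any $\phi$. All of the dependence on $\phi$ lies in $L_0(\phi)$.

For instance, on an intersection of two quadrics in $\bP^{2g+1}$, a cohomologically trivial $\phi$ has $L_0(\phi)=2-2g=-r$. Its Lefschetz number is zero, and yet it has at least $2g-2$ fixed points.
\end{Example}

\section{Maps with few fixed points}\label{Sec:Examples}

\subsection{Parallel transport near a singular fibre}
Let $F(t)=(F_1(t),\ldots,F_c(t))$ be a tuple of homogeneous forms on $\bC^m$ depending polynomially on $t\in\bC$. Let $X_t\subset\bP^{m-1}$ be its zero set. Suppose that $X_t$ is cut out transversely for $0<|t|\leq\epsilon_0$. We make no assumption on $X_0$. Write
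\[
\cX=\{(x,t)\ :\ x\in X_t,\ 0<|t|\leq\epsilon_0\}.
\]
At each point of $\cX$ there is a unique vector $\xi(x,t)\in T_x\bP^{m-1}$, orthogonal to $T_xX_t$, such that $(\xi,\partial_t)$ is tangent to $\cX$.

Parallel transport along a path $t(s)$ is defined by the equation $\dot x=\dot t\,\xi$. The velocity is also symplectically orthogonal to the complex subspace $T_xX_t$. By Cartan's formula, parallel transport preserves the Fubini--Study forms of the fibres.

\begin{Lemma}\label{Lem:Small}
As $t\to0$, we have $|t|\cdot\max_{x\in X_t}\|\xi(x,t)\|\to0$.
\end{Lemma}

\begin{proof}
Otherwise, for some $\delta>0$ the semi-algebraic set $\{|t|\,\|\xi\|\geq\delta\}\subset\cX$ has a limit point with $t=0$. The curve selection lemma \cite[Proposition 8.1.13]{BCR} gives a real analytic arc $(x(s),t(s))$, defined near $s=0$, which has $t(0)=0$ and lies in this set for $s>0$.

The tangent spaces of $\cX$ are complex, so they contain $(\dot x/\dot t,\partial_t)$ for small $s>0$. Thus $\dot x/\dot t-\xi$ is tangent to $X_t$, and $\|\xi\|\leq\|\dot x\|/|\dot t|$. Now $\dot x$ is bounded, and $t/\dot t=O(s)$ by analyticity. Hence $|t|\,\|\xi\|=O(s)$ along the arc, a contradiction.
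\end{proof}

\subsection{The non-Fano range}
The construction below is modelled on the usual anisotropic forms over $\bC((t))$. For the general relation between monodromy and multiplicities of a degenerate fibre, see A'Campo \cite{ACampo} and its symplectic version in \cite{FP}.

\begin{proof}[Proof of Theorem \ref{Thm:Main}(2)]
Put $m=n+c+1$. Since $m\leq\sum d_i$, we can partition $\{1,\ldots,m\}$ into sets $I_1,\ldots,I_c$ with $|I_i|\leq d_i$. Let
\[
f=(f_1,\ldots,f_c),\qquad f_i=\sum_{j\in I_i}x_j^{d_i}.
\]
The common zero set of the $f_i$ contains no coordinate point of $\bP^{m-1}$.

Choose roots of unity $\eta_1,\ldots,\eta_c$ whose orders are distinct primes larger than all the $d_i$. For $j\in I_i$, let the $\mu_j$ be the products of $\eta_i$ with distinct $d_i$-th roots of unity. Then $\mu_1,\ldots,\mu_m$ are pairwise distinct. The unitary matrix $g=\operatorname{diag}(\mu_1,\ldots,\mu_m)$ therefore fixes only the coordinate points of $\bP^{m-1}$.

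Let $g$ act on tuples of forms of degrees $d_1,\ldots,d_c$ by
\[
(g\cdot F)_i\ =\ \eta_i^{d_i}\,F_i\circ g^{-1}.
\]
This linear action has finite order, say $M$, and it fixes $f$. The zero set of $g\cdot F$ is the image under $g$ of the zero set of $F$. Put $\zeta=e^{2\pi\sqrt{-1}/M}$. Take a tuple $G$ defining $X$, and decompose it as $G=\sum_{a=1}^MG^{(a)}$ with $g\cdot G^{(a)}=\zeta^aG^{(a)}$. Define
\[
F(t)\ =\ (1-t^M)f+\sum_{a=1}^Mt^aG^{(a)}.
\]
Then $F(0)=f$, $F(1)=G$ and $g\cdot F(t)=F(\zeta t)$. Transversality is a Zariski open condition. So for all but finitely many $t$, the fibre $X_t$ is cut out transversely and is symplectomorphic to $X$.

For small $\epsilon>0$, let $P_\epsilon:X_\epsilon\to X_{\zeta\epsilon}=g(X_\epsilon)$ be parallel transport along the arc $\epsilon e^{\sqrt{-1}\theta}$, $0\leq\theta\leq2\pi/M$. Then $g^{-1}\circ P_\epsilon$ is a symplectomorphism of $X_\epsilon$. Suppose it had a fixed point $x_\epsilon$ for a sequence of $\epsilon$ tending to zero. By Lemma \ref{Lem:Small},
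\[
\operatorname{dist}(gx_\epsilon,x_\epsilon)\ =\ \operatorname{dist}(P_\epsilon x_\epsilon,x_\epsilon)\ \longrightarrow\ 0 .
\]
A subsequence of the $x_\epsilon$ would converge to a point fixed by $g$ at which all the $f_i$ vanish. There is no such point.
\end{proof}

\subsection{Hypersurfaces}
\begin{proof}[Proof of Addendum \ref{Add:Sharp}]
By Theorem \ref{Thm:Main}, it suffices to construct a symplectomorphism with at most $r=n+2-d$ fixed points when $r>0$. For $d=1$, take a diagonal unitary map of $\bP^n$ with distinct eigenvalues.

\emph{Degree $d\geq3$.} Use coordinates $x_1,\ldots,x_{d-1},y_0,\ldots,y_r$, and let
\[
F\ =\ x_1^d+\cdots+x_{d-1}^d+y_0^d+y_0y_1^{d-1}+\cdots+y_{r-1}y_r^{d-1}.
\]
We check that $\{F=0\}$ is smooth. At a critical point of $F$ all the $x_i$ vanish. The equations $y_j\,\partial F/\partial y_j=0$, taken for $j=r,r-1,\ldots,0$, show that each monomial in the $y_j$ vanishes. In particular $y_0=0$. The equations $\partial F/\partial y_j=0$ for $j=0,\ldots,r-1$ then give $y_1=\cdots=y_r=0$ in turn.

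The form $F$ is invariant under the unitary map
\[
x_i\mapsto e^{2\pi\sqrt{-1}\,i/d}\,x_i,\qquad y_j\mapsto e^{2\pi\sqrt{-1}/(1-d)^j}\,y_j .
\]
The eigenvalues on $x_1,\ldots,x_{d-1},y_0$ are the $d$-th roots of unity, and the eigenvalue on $y_j$ has order $(d-1)^j$. They are pairwise distinct, so only the coordinate points are fixed. Exactly $r$ of these lie on $\{F=0\}$, namely those of $y_1,\ldots,y_r$.

\emph{Quadrics of even dimension.} Take $F=x_1^2+x_2^2+\sum_{j=1}^{n/2}y_jy_j'$. Act with eigenvalues $1,-1$ on $x_1,x_2$, and with generic unitary eigenvalues $\mu_j,\mu_j^{-1}$ on $y_j,y_j'$. There are $n=r$ fixed points on the quadric.

\emph{Quadrics of odd dimension.} Here we use a degenerate map, obtained by composing an involution with a short Hamiltonian flow. (We recall this device, for $n=3$, from a recent preprint of OpenAI on the degenerate Arnold conjecture.) Let $\sigma$ change the sign of one coordinate on $Q^n=\{\sum x_j^2=0\}$. Its fixed set is $Q^{n-1}$.

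The moment map of a generic circle action on $Q^{n-1}$ is a Morse function whose indices take the $n$ values $0,2,\ldots,2n-2$. Rearrange it to be self-indexing. Since all indices and coindices are even, its level sets are connected. Takens \cite[Section 2]{Takens} proved that, in dimension at least three, isolated critical points in one component of a level set can be fused into a single critical point. So $Q^{n-1}$ carries a smooth function $f$ with at most $n$ critical points.

Extend $f$ to a $\sigma$-invariant function $H$ on $Q^n$, with Hamiltonian flow $\psi^t$. For small $\epsilon>0$ this flow has no non-constant periodic orbit of period at most $2\epsilon$ \cite{Yorke}. Put $\phi=\sigma\circ\psi^\epsilon$, so that $\phi^2=\psi^{2\epsilon}$. A fixed point of $\phi$ is then a critical point of $H$. It is therefore fixed by $\sigma$, and so is a critical point of $f$. Hence $\#\Fix(\phi)\leq n=r$.
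\end{proof}

\section{Counting tori}\label{Sec:Tori}

Fix a symplectomorphism $\phi$ of $X$. To prove Theorem \ref{Thm:Lefschetz} we may assume that $\Fix(\phi)$ is finite, possibly empty. Choose a closed oriented submanifold $D\subset X$ of codimension two which is Poincar\'e dual to $c_1$. After a smooth isotopy we have
\begin{equation}\label{Eqn:Avoid}
D\cap\Fix(\phi)=\emptyset .
\end{equation}

\subsection{The mapping torus}
Let
\[
X_\phi\ =\ (\bR\times X)\,\big/\,(t+1,x)\sim(t,\phi(x)).
\]
The form $\omega$ descends to a closed form $\Omega$ on $X_\phi$. Let $T^v$ be the vertical tangent bundle. Since $X$ is simply connected, the Wang sequence shows that $H_1(X_\phi;\bZ)=\bZ$, and that $H_2(X;\bZ)\to H_2(X_\phi;\bZ)$ is onto. Consequently
\begin{equation}\label{Eqn:Monotone}
[\Omega]=c_1(T^v)\ \text{ in }H^2(X_\phi;\bR),\qquad\Omega\big(H_2(X_\phi;\bZ)\big)=N\bZ .
\end{equation}

A section of $X_\phi\to\bR/\bZ$ is a path $\gamma:\bR\to X$ with $\gamma(t)=\phi(\gamma(t+1))$. The constant paths among these are the fixed points of $\phi$. Choose a reference section $\gamma_0$, and define the \emph{action}
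\[
\cA(\gamma)\ =\ \int_C\Omega\ \in\ \bR/N\bZ,
\]
where $C$ is any integral $2$-chain with $\partial C=\gamma-\gamma_0$. This is well defined by \eqref{Eqn:Monotone}.

\begin{Lemma}\label{Lem:Action}
Let $\gamma_j$ be sections such that the length of $\gamma_j|_{[0,1]}$ in $X$ tends to zero. Then a subsequence converges uniformly on $[0,1]$ to a fixed point $x$, and along it $\cA(\gamma_j)\to\cA(x)$.
\end{Lemma}

\begin{proof}
Pass to a subsequence for which $\gamma_j(1)\to x$. Then $\gamma_j\to x$ uniformly on $[0,1]$, and $x=\phi(x)$. As loops in $X_\phi$, the $\gamma_j$ have bounded length and converge uniformly to the loop defined by $x$. Joining the two loops by short geodesics gives cylinders whose areas tend to zero.
\end{proof}

\subsection{Moduli spaces of sections}
For $\ell>0$, let $\Sigma_\ell=(\bR/\ell\bZ)\times(\bR/\bZ)$, with complex coordinate $s+\sqrt{-1}\,t$. Consider the flat symplectic bundle
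\[
E_\ell=(\bR/\ell\bZ)\times X_\phi\ \longrightarrow\ \Sigma_\ell .
\]
Its sections are the maps $u:(\bR/\ell\bZ)\times\bR\to X$ with $u(s,t)=\phi(u(s,t+1))$. By \eqref{Eqn:Monotone}, the \emph{degree}
\[
\deg u\ =\ \int_{\Sigma_\ell}u^*\Omega\ =\ \langle c_1(u^*T^v),[\Sigma_\ell]\rangle
\]
lies in $N\bZ$.

\emph{Perturbation data} consist of a complex structure $J$ on $T^v\to E_\ell$ compatible with $\omega$, and a section $\nu$ of $\Lambda^{0,1}T^*\Sigma_\ell\otimes_JT^v$ over $E_\ell$. Differentiating with the flat connection, we consider the equation
\begin{equation}\label{Eqn:CR}
\bar\partial_Ju\ =\ \nu(u).
\end{equation}
Fix $k\geq1$, and mark the points $z_i=(i\ell/k,0)$ for $1\leq i\leq k$. Let $\cM_k(\ell,J,\nu)$ be the space of solutions of degree $k$ with $u(z_i)\in D$ for all $i$.

We use two standard facts, from \cite{RT} and \cite[Chapters 4--6 and 8]{MS}.

\emph{Transversality.} For generic data, the solutions of degree $e$ form a canonically oriented manifold of dimension $2e$. Evaluation at the $z_i$ can be made transverse to any countable collection of smooth maps. The simple holomorphic spheres in the fibres over the $z_i$ can be made regular. The corresponding statements hold in generic one-parameter families.

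\emph{Compactness.} The graph of a solution is pseudo-holomorphic for an almost complex structure on $E_\ell$ tamed by $\Omega+C\,ds\wedge dt$, for $C$ large. Suppose the data converge and the degree is fixed. Then a subsequence of solutions converges, away from finitely many points of $\Sigma_\ell$, to a solution which we call the principal component. The lost degree is carried by non-constant holomorphic spheres in the fibres over these points. Each such point accounts for a loss of at least $N$.

\begin{Lemma}\label{Lem:Invariant}
For generic data, $\cM_k(\ell,J,\nu)$ is a finite set. Its signed count $n_k(\phi)$ is independent of $\ell$, $J$ and $\nu$.
\end{Lemma}

\begin{proof}
The space has dimension $2k-2k=0$. It suffices to exclude bubbling in a generic one-parameter family of triples $(\ell,J,\nu)$.

Suppose that a limit has spheres of total Chern number $e\geq1$, and that bubbling occurs over exactly $b$ of the marked points. Then $b\leq e$. The principal component has degree $k-e$ and satisfies the remaining $k-b$ constraints. In the one-parameter family such sections form a manifold of dimension $1+2(b-e)$, which is empty if $e>b$.

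If $e=b$, each of the $b$ marked points carries a single non-constant sphere, of Chern number one. This sphere is simple and meets the principal component. Simple spheres of Chern number one sweep out a set of codimension at least two in the fibre. So there are $b$ further constraints of codimension two, and the dimension is at most $1-2b<0$.
\end{proof}

\subsection{Short tori}
\begin{Proposition}\label{Prop:Trace}
We have $n_k(\phi)=\pm T_k(\phi)$.
\end{Proposition}

\begin{proof}
Cut $\Sigma_\ell$ along the circle $t=\tfrac12$. The coordinate
\[
w=\exp\big(2\pi\sqrt{-1}\,(s+\sqrt{-1}\,t)/\ell\big),\qquad-\tfrac12\leq t\leq\tfrac12,
\]
identifies the result with the annulus $e^{-\pi/\ell}\leq|w|\leq e^{\pi/\ell}$. The marked points become the $k$-th roots of unity $w_1,\ldots,w_k$. The bundle is trivial over the annulus, and its two ends are identified by $\phi$. As $\ell\to0$, the torus degenerates to $\bP^1$ with $0$ and $\infty$ identified.

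Choose generic data $(J,\nu)$ on $\bP^1\times X$ subject to the following conditions: $\nu$ vanishes near $0$ and $\infty$, and $J$ equals a fixed generic $J_0$ near $0$ and equals $\phi_*J_0$ near $\infty$. For small $\ell$ these data restrict to data on $E_\ell$. Let
\[
Z=\{v:\bP^1\to X\ :\ \bar\partial_Jv=\nu(v),\ \ \langle c_1,[v]\rangle=k,\ \ v(w_i)\in D\text{ for all }i\}.
\]
This is an oriented manifold of dimension $2n$, and $v\mapsto(v(0),v(\infty))$ makes it a pseudocycle in $X\times X$. Let
\[
Z_\phi=\{v\in Z\ :\ v(\infty)=\phi(v(0))\}.
\]
For generic data this is a finite set, cut out transversely.

\emph{Step 1: the signed count of $Z_\phi$ is $\pm T_k(\phi)$.} Genus zero invariants with fixed marked points compute iterated quantum products, see \cite{RT} and \cite[Section 11.1]{MS}. So, for homogeneous classes with $\deg a+\deg b=2n$,
\[
\langle a\times b,[Z]\rangle\ =\ \int_X(c_1^{\ast k}\ast a)\cup b .
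\]
For these degrees only curves of Chern number $k$ contribute to the right side. Thus $[Z]$, regarded as a correspondence, is the component of the operator $c_1^{\ast k}\ast$ which preserves the $\bZ$-grading of $H^*(X)$. The other components shift the grading, and contribute nothing to a trace. By the Lefschetz trace formula for correspondences, the intersection number of $[Z]$ with the graph of $\phi$ is $\pm T_k(\phi^{\pm1})$. Lemma \ref{Lem:Powers} and \eqref{Eqn:Inverse} give $T_k(\phi^{-1})=T_k(\phi)$.

\emph{Step 2: as $\ell\to0$, elements of $\cM_k(\ell,J,\nu)$ accumulate only on $Z_\phi$.} A Gromov limit consists of a principal component $v:\bP^1\to X$ and trees of spheres. Let $e$ be the total Chern number of the spheres, and let $e_0$ be the part lying over the node. Let $b$ be the number of marked points over which bubbling occurs, so that $e\geq e_0+b$. With its $k-b$ remaining constraints, $v$ lies in a manifold of dimension $2n+2(b-e)$.

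If $e_0=0$, then $v(\infty)=\phi(v(0))$. This condition has codimension $2n$, and the count in Lemma \ref{Lem:Invariant} shows that $e=0$.

If $e_0>0$, then $v(0)$ and $\phi^{-1}(v(\infty))$ lie on one connected tree of $J_0$-spheres of Chern number $e_0$. For generic $J_0$, such pairs of points are covered by countably many manifolds of dimension at most $2n+2e_0-2$ \cite[Chapter 6]{MS}. The condition on $v$ therefore has codimension at least $2n-2e_0+2$. The resulting dimension is at most $2(b+e_0-e)-2<0$, so this case does not occur.

\emph{Step 3: gluing.} The gluing theorem of Ruan and Tian \cite[Sections 6 and 7]{RT} applies at a non-separating node. It says that a transversely cut out nodal solution has a neighbourhood in the Gromov topology which contains exactly one solution for each sufficiently small value of the smoothing parameter. That solution is transversely cut out, and has the same sign as the nodal one.

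The theorem is stated there for maps to $X$, and it applies to sections of a flat bundle for the following reason. Identify the fibres near $w=\infty$ with those near $w=0$ by $\phi^{-1}$. Then, over a neighbourhood of the node and over the whole neck which replaces it, the bundle is trivial and \eqref{Eqn:CR} is the equation for $J_0$-holomorphic maps to $X$. The pregluing and all the estimates which depend on $\ell$ take place in this region. Outside it, the domain, the bundle and the equation are independent of $\ell$.

Steps 2 and 3 give a sign-preserving bijection between $Z_\phi$ and $\cM_k(\ell,J,\nu)$ for small $\ell$. Step 1 completes the proof.
\end{proof}

\subsection{Long tori}
Now fix a compatible complex structure on $T^v\to X_\phi$, that is, a family $J_t$ with $\phi_*J_{t+1}=J_t$. It defines an $s$-independent structure on every $E_\ell$. A solution of
\begin{equation}\label{Eqn:Floer}
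\partial_su+J_t\,\partial_tu=0,\qquad u(s,t)=\phi(u(s,t+1))
\end{equation}
satisfies $u^*\Omega=|\partial_tu|^2\,ds\wedge dt$, where the norm is defined by $\omega$ and $J_t$. Its degree is therefore its energy.

\begin{Lemma}\label{Lem:Exist}
Suppose $T_k(\phi)\neq0$. For every $\ell>0$ there are a solution $u$ of \eqref{Eqn:Floer} on $\Sigma_\ell$ and a subset $I\subset\{1,\ldots,k\}$ such that $u(z_i)\in D$ for $i\in I$, and
\[
0\ \leq\ \deg u\ \leq\ k-N(k-|I|)\ \leq\ |I| .
\]
\end{Lemma}

\begin{proof}
Take generic data converging to $(J_t,0)$. By Lemma \ref{Lem:Invariant} and Proposition \ref{Prop:Trace}, each of the corresponding moduli spaces is non-empty. Choose an element of each, and let $u$ be the principal component of a limit. Let $I$ index the marked points over which no bubbling occurs. The constraints at these points pass to the limit, and each of the other marked points accounts for a loss of degree at least $N$.
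\end{proof}

The last step is a cyclic form of the Lusternik--Schnirelmann arguments of Hofer \cite{Hofer}, Floer \cite{Floer} and Schwarz \cite{Schwarz}.

\begin{proof}[Proof of Theorem \ref{Thm:Lefschetz}]
By Lemma \ref{Lem:Powers} there is a $k\geq1$ with $T_k(\phi)\neq0$. Apply Lemma \ref{Lem:Exist} to a sequence $\ell_j\to\infty$, obtaining solutions $u_j$. Pass to a subsequence for which the set $I$ and the degree $e=\deg u_j$ are constant. Put $p=|I|$, so that $e\leq p$.

If $p=0$, the inequalities of Lemma \ref{Lem:Exist} force $N=1$ and $e=0$. Then $u_j$ is constant, its value is a fixed point, and we are done. Assume from now on that $p\geq1$.

The marked points are spaced $\ell_j/k$ apart. Between any two cyclically consecutive points indexed by $I$, there is an interval of $s$-values of length $\ell_j/3k$ which is at distance at least $\ell_j/3k$ from every marked point. The total energy is at most $k$, so this interval contains a value of $s$ with
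\begin{equation}\label{Eqn:Slice}
\int_0^1|\partial_tu_j(s,t)|^2\,dt\ \leq\ 3k^2/\ell_j .
\end{equation}
These $p$ values cut $\Sigma_{\ell_j}$ into cylinders $C_{j,1},\ldots,C_{j,p}$, listed in cyclic order. Each contains exactly one marked point indexed by $I$.

By \eqref{Eqn:Slice} and Lemma \ref{Lem:Action}, after passing to a subsequence, the two boundary loops of $C_{j,a}$ converge to fixed points $x_{a-1}$ and $x_a$, where $x_p=x_0$. We may also assume that the energy of $u_j$ on $C_{j,a}$ converges, to $\varepsilon_a\geq0$ say. By the definition of the action,
\begin{equation}\label{Eqn:Steps}
\varepsilon_a\ \equiv\ \cA(x_a)-\cA(x_{a-1})\pmod{N\bZ},\qquad\sum_{a=1}^p\varepsilon_a=e .
\end{equation}

We claim that every $\varepsilon_a$ is positive. Suppose $\varepsilon_a=0$. Translate $u_j$ in the $s$-direction so that the chosen marked point of $C_{j,a}$ is at the origin. The translated cylinders exhaust $\bR\times(\bR/\bZ)$, and the energy on them tends to zero. No bubbling can occur, so a subsequence converges on compact sets to a solution of \eqref{Eqn:Floer} of zero energy. This solution is constant, with value a fixed point of $\phi$. Its value at the origin lies in $D$, contradicting \eqref{Eqn:Avoid}.

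Let $S=\cA(\Fix(\phi))\subset\bR/N\bZ$, and let $\widetilde S\subset\bR$ be its preimage. Choose a lift $\alpha$ of $\cA(x_0)$. By \eqref{Eqn:Steps} and the claim, the numbers
\[
\alpha+\varepsilon_1\ <\ \alpha+\varepsilon_1+\varepsilon_2\ <\ \cdots\ <\ \alpha+\varepsilon_1+\cdots+\varepsilon_p\ =\ \alpha+e
\]
are $p$ distinct points of $\widetilde S\cap(\alpha,\alpha+e]$. Since $e\in N\bZ$, that set has exactly $|S|\,e/N$ elements. Therefore
\[
p\ \leq\ |S|\,e/N\ \leq\ |S|\,p/N,
\]
and $\#\Fix(\phi)\geq|S|\geq N$.
\end{proof}

\begin{Remark}
The proof gives a little more. Under the hypothesis of Theorem \ref{Thm:Lefschetz}, either $\phi$ has infinitely many fixed points, or its fixed points realise at least $N$ distinct actions in $\bR/N\bZ$.
\end{Remark}

\end{document}
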